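# Rigid string instantons in arbitrary four-manifolds and the exact order at which they approximate maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct immersed rigid string instantons in every oriented Riemannian 4-manifold, for any genus, conformal structure and homotopy class and for every large instanton number. They are smooth points of their moduli space. Our main result says how densely they fill the space of maps. Up to universal factors, the least instanton action needed to follow a given map to accuracy $\varepsilon$ is $\varepsilon^{-2}$ times the $L^1$ norm of its world-sheet stress tensor. For conformal immersions which are not instantons the exact order is $\varepsilon^{-1}$.

## 0. Introduction

Pawełczyk [1] showed that the instantons of the rigid string in a 4-manifold $M$ are pseudo-holomorphic curves in the twistor space $\mathcal P_M$. One family consists of minimal surfaces. The other belongs to the Atiyah–Hitchin–Singer almost complex structure $J_1$ [2], and we reserve the word *instanton* for it. He solved the equations for $M=\mathbb R^4,S^4$ and found $8k$ moduli for spheres of degree $k$. For general $M$ he obtained only a virtual dimension, and no existence theorem. He also recalled the claim that instantons represent all topological sectors.

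Geometers know these surfaces as twistor holomorphic [3,4]. In $S^4$ they occur with every conformal structure [5]. For a general metric $J_1$ is not integrable, and the closest results are Runge-type theorems. Gournay [6], following ideas of Donaldson [7] and Taubes, produces closed pseudo-holomorphic curves by grafting spheres in compact almost complex manifolds which contain enough of them. Du, Guo and Xie [8] treat holomorphic fibrations with rationally connected fibres. These theorems do not determine the degree that is needed, and Gournay asks for the least energy which realizes a given approximation.

We answer this question for the twistor fibration, with the error measured in $M$. Let $(M,G)$ be any oriented Riemannian 4-manifold, $\Sigma$ a closed connected Riemann surface, and $X_0:\Sigma\to M$ a smooth map. Put

$$d_k=\inf_X\ \max_\Sigma\ \operatorname{dist}(X,X_0),\qquad T=G(\partial_zX_0,\partial_zX_0),$$

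where $X:\Sigma\to M$ runs over the instantons of degree at most $k$. The tensor $T\,dz^2$ is the stress tensor, or Hopf differential, of $X_0$. We prove that

$$\int_\Sigma|T|\,d^2z\ \le\ \liminf_{k\to\infty}4\pi k\,d_k^2\ \le\ \limsup_{k\to\infty}4\pi k\,d_k^2\ \le\ C\int_\Sigma|T|\,d^2z. \tag{A}$$

Here $C$ is independent of $M$, $\Sigma$ and $X_0$, and $4\pi k$ is the action of an instanton of degree $k$. If $X_0$ is a conformal immersion then $T=0$. Unless $X_0$ is itself an instanton, we then have

$$0<\liminf_{k\to\infty}k\,d_k\ \le\ \limsup_{k\to\infty}k\,d_k<\infty. \tag{B}$$

The lower bounds hold for all instantons, branched or not. The upper bounds are realized by immersed instantons near which the moduli space has its expected dimension. As a consequence, all but finitely many sectors in each homotopy class contain an instanton or an anti-instanton.

We do not use the grafting theorems. Our method follows Donaldson's idea [9] of working at the length scale set by a very positive line bundle.

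Sec. 1 fixes the notation. In Sec. 2 we construct the instantons and discuss their moduli and sectors. Sec. 3 contains the lower bound in (A), and Sec. 4 proves (B). We close with some remarks.

## 1. Instantons in spinor form

Let $z=x_1+ix_2$ be a local coordinate on $\Sigma$, let $d^2z=dx_1dx_2$, and let $h$ be the genus. We write $\nabla'$ and $\bar\nabla$ for the $(1,0)$ and $(0,1)$ parts of a connection.

Everything happens near the compact set $X_0(\Sigma)$. A compact neighbourhood of it embeds in a closed oriented 4-manifold, so we may fix a spin$^c$ structure there [10], with a connection and spinor bundles $S^\pm$. Clifford multiplication identifies $TM\otimes\mathbb C$ with $\mathrm{Hom}(S^+,S^-)$, and $|\det\xi|=|G(\xi,\xi)|$. For real $\xi$ we have $|\xi\psi|=|\xi||\psi|$.

Thus a spinor $\psi\ne0$ gives a real isomorphism $\xi\mapsto\xi\psi$ from $TM$ to $S^-$. It defines a complex structure $J$ by $(J\xi)\psi=i\xi\psi$. This identifies $\mathcal P_M$ with $\mathbb P(S^+)$. The structure $J_1$ equals $J$ on horizontal vectors and is the standard structure on the fibres.

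A $J_1$-holomorphic curve therefore consists of a map $X$, a holomorphic line bundle $L$, and a nowhere vanishing section $\psi$ of $X^*S^+\otimes L$ such that

$$(\bar\partial X)\psi=0,\qquad\bar\nabla\psi=0. \tag{1}$$

These are the $J_1$-instanton equations of [1]. The first makes $X$ weakly conformal. The degree is

$$k=\tfrac12c_1(X^*TM,J)=\deg L+\tfrac12\deg X^*\!\det S^+ .$$

We call $k$ *admissible* if $2k\equiv\langle w_2(M),[X]\rangle \pmod 2$. The horizontal and vertical tangent bundles of $\mathcal P_M$ both pull back to bundles of degree $2k$.

For an immersion $k=(\chi+e)/2$, where $\chi=2-2h$ and $e$ is the normal Euler number. Let $H$ be the mean curvature vector and $II^\circ$ the trace-free second fundamental form in an oriented orthonormal frame. Let $R^\top,R^\perp$ be the ambient curvature terms in the Gauss and Ricci equations. Adding these two equations gives

$$\int\big(|H|^2+R^\top+R^\perp\big)\,dA=4\pi k+\int|II^\circ_{12}-J\,II^\circ_{11}|^2\,dA. \tag{2}$$

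The last term vanishes exactly for instantons [3]. In flat space the left side is the rigid string action, up to normalization and a multiple of $\chi$. Anti-instantons are the instantons for the opposite orientation of $M$.

### 1.1 The equations near a given map

From now on $S^\pm$ denote the pull-backs by $X_0$. We put $A=\bar\partial X_0$, a $(0,1)$-form with values in $\mathrm{Hom}(S^+,S^-)$. If $a\ge b\ge0$ are the singular values of its coefficient, then $ab=|T|$.

Write $X=\exp_{X_0}Y$ and identify the bundles over $X$ and $X_0$ by parallel transport along the geodesics $\exp tY$. By the Jacobi equation, $dX$ becomes $dX_0+\nabla Y+R$. The connection on $X^*S^+$ becomes $\nabla+B$, where $B$ is the integral of the curvature along these geodesics.

The 1-forms $R$ and $B$ are linear in $(dX_0,\nabla Y)$. Their coefficients are smooth in $Y$ and vanish at $Y=0$, to second order for $R$ and to first order for $B$. Denoting $(0,1)$ parts by a double prime, (1) reads

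$$(A+\bar\nabla Y+R'')\psi=0,\qquad\bar\nabla\psi+B''\psi=0. \tag{3}$$

## 2. Construction of instantons

In this section we prove the upper bound in (A). The letters $C,c$ denote universal positive constants. The letter $K$ denotes constants which may depend on the fixed data but not on the scale $r$ introduced below. All statements hold for $r$ small enough, depending on the fixed data.

### 2.1 Linear theory

Fix a conformal metric $\gamma$ on $\Sigma$. Choose points $p_1,p_2,\dots$ successively, each as far as possible from its predecessors. Let $D=\{p_1,\dots,p_N\}$, and let $r$ be the largest distance from a point of $\Sigma$ to $D$. Then $r\to0$ as $N\to\infty$. The discs of radius $r/2$ about the points of $D$ are disjoint, so for large $N$

$$Nr^2\le\tfrac32\operatorname{Area}(\gamma). \tag{4}$$

We now measure everything in the metric $r^{-2}\gamma$, in which $D$ is 1-separated and 1-dense. Each point $q$ is the centre of a holomorphic coordinate $z_q$ in which the metric is $(1+O(r))|dz_q|^2$, with all derivatives, on any disc of fixed radius. Fixed connections have curvature $O(r^2)$, and differentiating a fixed tensor gains a factor $r$. We write $\|\cdot\|_0$ and $\|\cdot\|_1$ for the $C^{0,1/2}$ and $C^{1,1/2}$ norms.

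Take a smooth function $m$ with $m(0)=1$, $m'<0$ on $[0,9)$ and $m=0$ on $[9,\infty)$. Put

$$\phi(t)=\exp\Big(-\int_t^\infty m(\lambda^2)\,\frac{d\lambda}{\lambda}\Big).$$

Then $\phi(t)/t$ is a smooth positive function of $t^2$, and $\phi=1$ for $t\ge3$. Give $\mathcal O(D)$ the metric in which its canonical section $\sigma$ has length $\prod_{p\in D}\phi(|z_p|)$. Its curvature is $-2\sum_p m'(|z_p|^2)$, up to a factor $1+O(r)$. The curvature is thus at least $c$, and it is bounded together with its derivatives. Also

$$c\operatorname{dist}(\cdot,D)\le|\sigma|\le1,\qquad\|\sigma\|_1\le C.$$

Let $E$ be a fixed Hermitian holomorphic bundle of rank at most 2. We need three facts.

**(L1)** *On $E\otimes\mathcal O(D)$ and on $E\otimes\mathcal O(2D)$, the operator $\bar\nabla$ has a right inverse $Q$ with $\|Qg\|_1\le C\|g\|_0$.*

By the Weitzenböck formula, $\bar\nabla\bar\nabla^*$ on $(0,1)$-forms is a constant multiple of $\nabla^*\nabla+\Omega$. Here $\Omega$ is the curvature of the bundle plus that of $\Sigma$, so $\Omega\ge c$. The operator is therefore invertible. If $\bar\nabla\bar\nabla^*\beta=g$, the maximum principle gives $\sup|\beta|\le C\sup|g|$. Schauder estimates on unit discs then bound $\beta$ in $C^{2,1/2}$, and we take $Qg=\bar\nabla^*\beta$.

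The same proof applies to $E\otimes\mathcal O(2D-2q)$ for any point $q$. For this we give the section $\sigma_q$ of $\mathcal O(q)$ the length $\phi(|z_q|/C_0)$ with $C_0$ a large universal constant, which makes the curvature of $\mathcal O(q)$ as small as we need.

**(L2)** *Given $g$ and values $c_p$, $p\in D$, there is a section $u$ of $E\otimes\mathcal O(2D)$ with $\bar\nabla u=g$, $u(p)=c_p$ and $\|u\|_1\le C(\|g\|_0+\max|c_p|)$.*

On the unit disc about any point the bundle has a holomorphic frame which is bounded, together with its inverse and derivatives. For $\mathcal O(D)$, divide $\sigma$ by the polynomial vanishing at the nearby points of $D$. Choose local holomorphic sections $f_p$, constant in these frames, with $f_p(p)=c_p-(Qg)(p)$. Let $\chi_p$ be a cut-off equal to 1 for $|z_p|\le1/8$ and to 0 for $|z_p|\ge1/4$. Then

$$u=Qg+\sum\chi_pf_p-\sigma\,Q\Big(\sigma^{-1}\sum(\bar\partial\chi_p)f_p\Big)$$

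has the required properties.

**(L3)** *Given $q$ and a $(1,0)$-covector $\xi$ at $q$ with values in $E\otimes\mathcal O(2D)$, there is a holomorphic section $f$, linear in $\xi$, with $f(q)=0$, $\nabla'f(q)=\xi$ and $\|f\|_1\le C|\xi|$.*

Take a local holomorphic $f_q$ with this jet and put $f=\chi_qf_q-\sigma_q^2Q(\sigma_q^{-2}(\bar\partial\chi_q)f_q)$.

We shall use two variants. First, dividing the metric of $E$ by $\mu^2$, where $\mu$ is a fixed positive function, changes its Chern connection by $O(r)$. So the estimates also hold, with universal constants, when all sections are divided by $\mu$. Second, if $D$ is only $s$-separated, the proofs go through with smaller cut-offs and with constants depending on $s$.

### 2.2 The nonlinear equations

Let $\ell\subset S^+$ be a fixed line subbundle with the projected connection. Put $L=\ell^{-1}\otimes\mathcal O(2D)$ and

$$Y=ry,\qquad u=y\psi,\qquad\hat A=A/r.$$

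The norm of $\hat A$ equals the $\gamma$-norm of $A$. Where $\psi\ne0$, the real vector $y$ is a smooth function of $w=(u,\psi)$, and $|y|=|u|/|\psi|$.

Divide the first equation of (3) by $r$ and add $y$ times the second. The system becomes $\mathcal F(w)=\mathcal Dw+\mathcal N(w)=0$, where

$$\mathcal Dw=(\bar\nabla u+\hat A\psi,\ \bar\nabla\psi),\qquad\mathcal N(w)=(r^{-1}R''\psi+yB''\psi,\ B''\psi). \tag{5}$$

The operator $\mathcal D$ is triangular, so (L1) gives it a right inverse $\mathcal Q$ of norm at most $K$.

Suppose that on a ball $\|w-w_0\|_1\le\rho$ the spinor has no zeros and $\|\mathcal Q\|\,\|d\mathcal N\|\le\frac12$. Suppose also that $2\|\mathcal Q\|\,\|\mathcal F(w_0)\|_0<\rho$. Then $g\mapsto-\mathcal Dw_0-\mathcal N(w_0+\mathcal Qg)$ is a contraction of the ball $\|g\|_0\le2\|\mathcal F(w_0)\|_0$. We obtain a solution with

$$\|w-w_0\|_1\le K\|\mathcal F(w_0)\|_0. \tag{6}$$

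It is smooth, by elliptic regularity for pseudo-holomorphic curves [11].

### 2.3 The approximate solution

Fix $\eta>0$. We first choose $\ell$, $\gamma$ and a smooth function $0<\delta\le1$ such that

$$|A|_\gamma\le\delta^{-1},\qquad\big|A|_\ell\big|_\gamma\le\delta,\qquad\operatorname{Area}(\gamma)\le\int|T|\,d^2z+\eta. \tag{7}$$

Here we use operator norms, with $|d\bar z|=1$ in the metric $|dz|^2$.

Measure $a$ and $b$ in an auxiliary conformal metric $\gamma_1$. Cover all but a small area of $\Sigma$ by finitely many small disjoint closed discs. On each disc choose a line field on which the norm of $A$ is close to $b$. Since $\mathbb{CP}^1$ is simply connected, these line fields extend to a subbundle $\ell$. Changing $\ell$ in a tiny disc, we can prescribe the parity of its degree. We can thus make $\int a\,\big|A|_\ell\big|$ as close as we like to $\int ab$.

Now take smooth functions $\tilde a\ge\tilde b>0$ slightly larger than $a$ and $\big|A|_\ell\big|$ respectively. Then $\gamma=\tilde a\tilde b\,\gamma_1$ and $\delta^2=\tilde b/\tilde a$ satisfy (7).

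Let $\iota$ be the inclusion of $\ell$, regarded as a unit section of $S^+\otimes\ell^{-1}$. Give $V=\mathrm{Hom}(\ell,\ell^\perp)$ the projected connection. By (L2) with weight $\delta^2$, there is a holomorphic section $\tau$ of $V\otimes\mathcal O(2D)$ with $|\tau|=\delta^2$ on $D$ and $\|\tau/\delta^2\|_1\le C$. Put

$$\psi_0=\sigma^2\iota+\tau.$$

Within a distance $c$ of $D$ we have $|\tau|\ge\delta^2/2$. Elsewhere $|\sigma|$ has a universal lower bound. The two terms of $\psi_0$ are orthogonal, so

$$|\psi_0|\ge c(|\sigma|^2+\delta^2)\ge2c\,\delta|\sigma|. \tag{8}$$

The connection of $S^+$ differs from the projected ones by $O(r)$. Hence $\|\bar\nabla\psi_0\|_0\le Kr$.

Next,

$$\hat A\psi_0/\delta=(\hat A\iota/\delta)\,\sigma^2+(\delta\hat A)(\tau/\delta^2),$$

and by (7) this has $\|\cdot\|_0$-norm at most $C$. So (L2) with weight $\delta$ gives $u_0$ with

$$\bar\nabla u_0=-\hat A\psi_0,\qquad u_0|_D=0,\qquad\|u_0/\delta\|_1\le C.$$

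In particular $|u_0|\le C\delta|\sigma|$. Together with (8) this gives the key estimate

$$|u_0|/|\psi_0|\le C. \tag{9}$$

Consider a ball about $w_0=(u_0,\psi_0)$ with a small radius independent of $r$. On it $|\psi|\ge1/K$, so $\|y\|_1\le K$. The quantities $Y$, $dX_0$ and $\nabla Y$ are all $O(r)$, whence $R=O(r^3)$ and $B=O(r^2)$. Therefore $\mathcal N$ and $d\mathcal N$ have norms at most $Kr^2$.

By (6) there is a solution within $Kr$ of $w_0$. By (9) it satisfies $\operatorname{dist}(X,X_0)\le Cr$. Its degree is

$$k=2N-\deg\ell+\tfrac12\deg\det S^+ .$$

The two parities of $\deg\ell$ give all large admissible $k$. By (4) and (7),

$$k\,\max\operatorname{dist}(X,X_0)^2\le C\Big(\int|T|\,d^2z+\eta\Big). \tag{10}$$

### 2.4 Moduli space

Let $\mathcal S$ be the set of solutions in the open ball used above. At each of them $d\mathcal F$ has the right inverse $\mathcal Q(1+d\mathcal N\mathcal Q)^{-1}$. So $\mathcal S$ is a smooth manifold, of the same finite dimension as $\ker\mathcal D$.

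Write $\mathcal F=(\mathcal F_1,\mathcal F_2)$. The Cauchy–Riemann operator of the curve $(X,[\psi])$ has horizontal part $r(\mathcal F_1-y\mathcal F_2)$ and vertical part $\mathcal F_2$ modulo $\psi$. It is thus obtained from $\mathcal F$ by a pointwise surjection, and its linearization at a solution is onto. We call such instantons *regular*.

Near a regular instanton, the solutions on the fixed Riemann surface form a manifold of real dimension $8k+6(1-h)$, by Riemann–Roch [11]. Varying the complex structure and dividing by reparametrizations adds $6(h-1)$. The moduli space is therefore locally an orbifold of dimension $8k$.

It remains to remove branch points. Let $R'$ be the $(1,0)$ part of $R$, and set

$$\Theta=r^{-1}(\partial X_0+\nabla'Y+R')\psi=r^{-1}(\partial X_0)\psi+(\nabla'y)\psi+r^{-1}R'\psi.$$

For a solution, $dX(q)=0$ exactly when $\Theta(q)=0$. Note that $\Theta$ takes values in a bundle of real rank 4.

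Given $q$ and $\xi$, take $f$ from (L3), with values in $S^-\otimes L$. Then $\dot w=(f,0)$ lies in $\ker\mathcal D$, and

$$\dot w'=\dot w-\mathcal Q(1+d\mathcal N\mathcal Q)^{-1}d\mathcal N\,\dot w$$

is tangent to $\mathcal S$. Since $f(q)=0$, the derivative of the first two terms of $\Theta(q)$ along $\dot w$ is exactly $\xi$. Hence

$$|d\Theta(q)\dot w'-\xi|\le K\big(\|d\Theta\|\,\|d\mathcal N\|+\|d(r^{-1}R'\psi)\|\big)|\xi|. \tag{11}$$

The factor in brackets is $O(r^2)$. So $\Theta$, viewed as a smooth section over $\mathcal S\times\Sigma$, is transverse to zero. Its zero set has dimension $\dim\mathcal S-2$ and projects to a null set of $\mathcal S$. Immersions are therefore dense in $\mathcal S$. Letting $\eta\to0$ in (10), we conclude:

> *The upper bound in (A) holds. It is realized, in every sufficiently large admissible degree, by regular immersed instantons, near which the moduli space has dimension $8k$.*

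### 2.5 Topological sectors

A sector is a regular homotopy class of immersions. By Hirsch's theorem [12], sectors correspond to homotopy classes of bundle monomorphisms $T\Sigma\to TM$.

Over a fixed map, monomorphisms are sections of a bundle with fibre the Stiefel manifold $V_{4,2}$. This fibre is simply connected and has $\pi_2=\mathbb Z$, and a generator changes $e$ by $\pm2$. So a sector is determined by its homotopy class and by $e$. Applying Sec. 2.4 to both orientations of $M$, we obtain:

> *Fix $M$, a conformal structure on $\Sigma$ and a homotopy class of maps. All but finitely many sectors in this class contain a regular conformally immersed instanton or anti-instanton.*

Exceptions do occur. A torus in $\mathbb R^4$ with $e=0$ has $k=0$, so by (2) an instanton or anti-instanton in this sector would be a closed minimal surface.

## 3. The lower bound

We now show that no instanton does better than (10), apart from the constant. Consider instantons of degree at most $k\to\infty$ with $\varepsilon=\max|Y|$, where $k\varepsilon^2$ stays bounded. In this section we use a fixed metric on $\Sigma$, and $K$ does not depend on $k$.

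Let $\Pi$ be the orthogonal projector of $S^+$ onto the line $[\psi]$. In pointwise formulas we take $|\psi|=1$. Put

$$\kappa'=|(\nabla_z\Pi)\Pi|,\qquad\kappa''=|(\nabla_{\bar z}\Pi)\Pi|.$$

These two quantities control $|\nabla\Pi|$ and $|\nabla J|$.

### 3.1 An a priori estimate

Let $n=\|\nabla Y\|_{L^2}$. The second equation of (3) gives $\kappa''\le K\varepsilon(1+|\nabla Y|)$. The Chern–Weil formula for the line $[\psi]$ is

$$\int(\kappa'^2-\kappa''^2)\,d^2z=\pi\deg L+O(1).$$

Hence

$$\int\kappa'^2\,d^2z\le\pi k+K+K\varepsilon^2(1+n)^2,\qquad\varepsilon\|\nabla\Pi\|_{L^2}\le K(1+\varepsilon^2n).$$

Since $2|(\nabla_{\bar z}Y)\psi|=|\nabla_1Y+J\nabla_2Y|$, the first equation of (3) gives

$$n^2+2\int G(\nabla_1Y,J\nabla_2Y)\,d^2z\le K(1+\varepsilon^2n)^2.$$

Stokes' theorem, applied to the 1-form $G(Y,J\nabla Y)$, bounds the integral in absolute value by $K\varepsilon n\|\nabla\Pi\|_{L^2}+K\varepsilon^2$. As $\varepsilon\to0$, it follows that

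$$\|\nabla Y\|_{L^2}\le K,\qquad\int\kappa'^2\,d^2z\le\pi k+K,\qquad\|\nabla\Pi\|_{L^2}\le K\sqrt k. \tag{12}$$

### 3.2 The stress tensor

Work in local unitary frames of $S^\pm$. There $A$, $Y$ and $\Pi$ are $2\times2$ matrices, and $Y$ has operator norm at most $\varepsilon$. Put $\psi^\perp=(-\bar\psi_2,\bar\psi_1)$ and $t=\Pi_{22}=|\psi_2|^2$. By (3) and (12),

$$(A+\partial_{\bar z}Y)\Pi=E_1,\qquad\partial_{\bar z}\Pi=\kappa\,\psi\,\psi^{\perp*}+E_2, \tag{13}$$

where $|\kappa|=\kappa'$, $\|E_1\|_{L^2}\le K\varepsilon$ and $\|E_2\|_{L^2}\le K$. The second formula follows from

$$\partial_{\bar z}\Pi=(\partial_{\bar z}\Pi)\Pi+\big((\partial_z\Pi)\Pi\big)^*.$$

Up to terms bounded by $C\varepsilon|E_2|$, and using $\partial_{\bar z}t=\kappa\psi_1\psi_2+(E_2)_{22}$, we compute

$$\big(Y\partial_{\bar z}((1+t)\Pi)\big)_{11}=-2t\kappa\,\psi_2(Y\psi)_1,\qquad\big(Y\partial_{\bar z}(t\Pi)\big)_{22}=2t\kappa\,\psi_1(Y\psi)_2.$$

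Let $\varphi\ge0$ be a smooth function supported in the chart. In the first equation of (13), multiply the $(1,1)$ entry by $(1+t)\varphi$ and the $(2,2)$ entry by $t\varphi$. Add the two and integrate by parts. This gives

$$\int\varphi\big[(1+t)(A\Pi)_{11}+t(A\Pi)_{22}\big]=2\int\varphi\,t\kappa\,\psi^{\perp*}Y\psi+O(\varepsilon). \tag{14}$$

Fix $\eta>0$. If the support of $\varphi$ is small, constant unitary changes of the frames make $A=\operatorname{diag}(b,a)+O(\eta)$ on it, with constants $a\ge b\ge0$. Multiplying (14) by $a$, we get

$$\int\varphi\big[ab(1-t^2)+a^2t^2\big]\le\int\varphi\cdot2at\,\varepsilon\kappa'+K\eta\int\varphi+o(1).$$

Now use

$$2at\,\varepsilon\kappa'\le\tfrac12a^2t^2+2\varepsilon^2\kappa'^2,\qquad ab(1-t^2)+\tfrac12a^2t^2\ge\tfrac12ab.$$

We find

$$\int\varphi\,|T|\le4\varepsilon^2\int\varphi\,\kappa'^2+K\eta\int\varphi+o(1).$$

Sum over a partition of unity subordinate to a fixed finite atlas, and insert (12). Let $k\to\infty$ and then $\eta\to0$. The result is:

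> *For every smooth map $X_0$ we have $\int|T|\,d^2z\le\liminf4\pi k\,d_k^2$. This completes the proof of (A).*

## 4. Conformal immersions

Let $X_0$ be a conformal immersion. Then $A$ has rank one everywhere. Its kernel $\ell$ is the Gauss lift of $X_0$, and $X_0$ is an instanton exactly when $\ell$ is a holomorphic subbundle of $S^+$.

### 4.1 Lower bound

Suppose that $k\varepsilon\to0$ along a sequence of instantons, so that (12) and (13) apply. Choose smooth local unitary frames in which $A=\operatorname{diag}(0,a)$, with $a$ a positive function. The function $t$ is now globally defined.

Multiply the $(2,2)$ entry of the first equation of (13) by $\varphi^2t$ and integrate by parts. Since $|dt|\le C\sqrt t\,|d\Pi|$, the second column of $d(t\Pi)$ is bounded by $Ct|d\Pi|$. Therefore

$$\|\varphi t\|_{L^2}^2\le K\varepsilon\,\|\varphi t\|_{L^2}\big(1+\|\nabla\Pi\|_{L^2}\big).$$

Covering $\Sigma$ by finitely many charts, we get $\|t\|_{L^2}\le K\varepsilon\sqrt k\to0$.

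Let $\omega$ be the $d\bar z$ component of the connection matrix of $S^+$, and put $f=\psi_2/\psi_1$. Where $t\le\frac12$, the second equation of (3) says that

$$\partial_{\bar z}f+\omega_{21}+(\omega_{22}-\omega_{11})f-\omega_{12}f^2=O\big(\varepsilon(1+|\nabla Y|)\big).$$

Multiply by $\varphi\,\zeta(t)$, where $\zeta$ is a cut-off with $\zeta=1$ for $t\le\frac14$ and $\zeta=0$ for $t\ge\frac12$, and integrate. In $L^1$ we have $\zeta(t)\to1$ and $\zeta(t)f\to0$. Also $|\zeta'(t)|\le Ct$. Hence

$$\Big|\int\varphi\,\omega_{21}\Big|\le K\|t\|_{L^2}\|d\Pi\|_{L^2}+o(1)\le K\varepsilon k+o(1)\to0.$$

So $\omega_{21}=0$, which means that $X_0$ is an instanton. This proves the first inequality of (B).

### 4.2 Explicit building blocks

For the upper bound we return to the rescaled setting of Sec. 2, with any conformal metric $\gamma$. All constants may now depend on the fixed data.

Call the net of Sec. 2.1 $D_0$. Fix a small $s<1/16$. Let $D$ consist of $D_0$ together with the three points $z_p^3=s^3$ near each $p\in D_0$. Write $\sigma=\sigma_0\sigma_1$, where $\sigma_0$ vanishes on $D_0$ and $\sigma_1$ on the added points.

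Let $V=\mathrm{Hom}(\ell,\ell^\perp)$ and $W=\mathrm{Hom}(\ell,\operatorname{im}A)$, with the projected connections. We denote their Cauchy–Riemann operators by $\bar\partial$. We have $\bar\nabla\iota=r\Phi$, where $\Phi$ is a bounded $V$-valued form.

We claim that there are sections $v$ of $W\otimes\mathcal O(D)$ and $\tau$ of $V\otimes\mathcal O(D)$, bounded in $\|\cdot\|_1$, such that

$$v|_D=0,\qquad\bar\partial\tau=-\sigma\Phi,\qquad\|\bar\partial v+\hat A\tau\|_0\le Kr. \tag{15}$$

By (L1), the operator $\mathcal D_0(v,\tau)=(\bar\partial v+\hat A\tau,\bar\partial\tau)$ has a right inverse $\mathcal Q_0$ on $(W\oplus V)\otimes\mathcal O(D_0)$. Its norm is bounded independently of $s$.

Near $p\in D_0$ use the coordinate $z=z_p$ and holomorphic frames of $W$ and $V$ which have unit length at $p$ and derivatives $O(r)$. Then $\hat A=(\alpha_p+O(r))\,d\bar z$ with $K^{-1}\le|\alpha_p|\le K$. Put

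$$b_p=\sigma_0\left(\frac{s\,(|z|^2-s^2)}{z\,(z^3-s^3)},\ -\frac{s}{\alpha_p\,(z^3-s^3)}\right).$$

This block has the following properties.

- The section $\sigma_1b_p$ is smooth, and $\mathcal D_0(\sigma_1b_p)=(O(r),0)$.
- The first component of $\sigma_1b_p$ vanishes at the three added points, because they lie on $|z|=s$.
- The first component of $b_p$ at $p$ equals $\sigma_0/z$, so its length is bounded below independently of $s$.
- On the support of $\bar\partial\chi_p$, the block and its derivatives are $O(s)$.

With $g=(0,-\sigma_0\Phi)$ and complex numbers $c_p$, set

$$(v,\tau)=\sigma_1\Big[\sum c_p\chi_pb_p+\mathcal Q_0\Big(g-\sum c_p(\bar\partial\chi_p)b_p\Big)\Big].$$

For bounded $(c_p)$ this satisfies all of (15) except the vanishing of $v$ on $D_0$. That condition is a linear system for $(c_p)$. In the sup norm, its operator is a uniformly invertible diagonal one plus $O(s)$. For small fixed $s$ it has a bounded solution, which proves the claim.

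### 4.3 Upper bound

Put $w_1=(r\sigma v,\ \sigma^2\iota+r\sigma\tau)$. We have $\hat A\iota=0$, and the full connections differ from the projected ones by $O(r)$. So (15) gives

$$\mathcal Dw_1=r^2\sigma g',\qquad\|g'\|_0\le K.$$

Applying (L2) twice, choose a bounded $w_2=(u_2,\psi_2)\in\ker\mathcal D$ such that, on $D$, $u_2=0$ and $\psi_2$ is a unit vector orthogonal to $\ell$. Let $\mathcal Q$ also denote the right inverse of $\mathcal D$ on $\mathcal O(D)$-valued sections. Then

$$w_0=(u_0,\psi_0)=w_1-r^2\sigma\,\mathcal Qg'+r^2w_2$$

satisfies $\mathcal Dw_0=0$.

Let $\varrho=(|\sigma|^2+r^2)^{1/2}$. Where $|\sigma|\le cr$, with $c$ small, the term $r^2\psi_2$ dominates $\psi_0$. Elsewhere the $\ell$-component of $\psi_0$ is $\sigma^2+O(r^2|\sigma|)$. Thus $|\psi_0|\ge c\varrho^2$ everywhere.

Take a disc of radius $c\varrho(q)$ about any point $q$ and magnify it to unit size. In this paragraph and the next, $\varrho$ stands for the constant $\varrho(q)$. The sections $\sigma$, $v$ and $u_2$ vanish on $D$, so after division by $\varrho$ they are bounded in the magnified $C^{1,1/2}$ norm. The same therefore holds for

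$$\psi_0/\varrho^2\qquad\text{and}\qquad u_0/(r\varrho^2).$$

On a ball $\|w-w_0\|_1\le\Lambda r^3$ these normalized variables change by at most $K\Lambda r$ and $K\Lambda$ respectively. So $y/r$ stays bounded there, by a constant depending on $\Lambda$.

Now $Y=O(r^2)$, while $dX_0$ and $\nabla Y$ are $O(r)$. By (5), $\mathcal N$ is $r^3\varrho^2$ times a smooth function of the normalized variables and their magnified first derivatives. This function is bounded with its derivatives, uniformly in $r$ and $r/\varrho\le1$. In the same sense, $(\nabla'y)\psi$ has size $r\varrho$ and $r^{-1}R'\psi$ has size $r^4\varrho^2$. A variation $\dot w$ changes the normalized variables by at most $K\|\dot w\|_1/(r\varrho^2)$. Undoing the magnification costs a factor $\varrho^{-1/2}\le r^{-1/2}$ in Hölder seminorms.

We obtain $\|\mathcal N(w_0)\|_0\le Kr^3$, with $K$ independent of $\Lambda$. On the ball we obtain

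$$\|d\mathcal N\|\le K_\Lambda r^{3/2},\qquad\|d\Theta\|\le K_\Lambda r^{-1},\qquad\|d(r^{-1}R'\psi)\|\le K_\Lambda r^3.$$

Fix $\Lambda$ large. For small $r$, (6) gives a solution in the ball. The bracket in (11) is $O(r^{1/2})$, so Sec. 2.4 provides regular immersed solutions.

They satisfy $\operatorname{dist}(X,X_0)\le Kr^2\le K/N$, and their degree is $8N$ plus a constant. Given $k$, take the largest $N$ for which this degree is at most $k$. We conclude:

> *A conformal immersion which is not an instanton is approximated by instantons of degree at most $k$ at the exact rate $1/k$, as stated in (B). This rate is realized by regular immersed instantons.*

## 5. Final remarks

### 5.1 Minimizers of the action

By (2), the immersed instantons minimize the left side of (2) in their sectors. If $M$ is conformally flat, for example hyperbolic, then $R^\perp=0$ and this is the conformally invariant Willmore functional. So, for each homotopy class and conformal structure, all sectors with $|e|$ large contain a smooth minimizer with that conformal structure. Its energy is $2\pi(\chi+|e|)$.

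### 5.2 Relation to gauge fields

For spheres in $\mathbb R^4$ and $S^4$, the number $8k$ was compared in [1] with the dimension of the moduli space of $SU(2)$ instantons. We have seen that it is an actual dimension for every metric and genus once $k$ is large. In this respect Sec. 2 is a string counterpart of Taubes' construction of Yang–Mills instantons over manifolds which are not self-dual [13].

### 5.3 Open questions

We have not found the best constants in (A), nor shown that $k\,d_k^2$ converges. Nor have we determined the finite set of empty sectors. For (B), it is natural to ask whether $k\,d_k$ is comparable, with universal constants, to $\int|II^\circ_{12}-J\,II^\circ_{11}|\,dA$. Our argument gives only the order in $k$.
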